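\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
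\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title[Singular foliations with given leaves]{$b^k$-algebroids and the variety of singular foliations with given leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isotopy classification of the singular foliations that have the same leaves and the same local models as a given one. No assumption is made on the leaves, on the models, or on compactness. We construct a holonomy invariant in the first cohomology of a sheaf of outer automorphisms and show that it always controls deformations. It gives a bijection on every manifold of dimension at most four, and this bound is sharp. It also gives a bijection in any dimension when the linear isotropy of the partition into leaves contains no copy of $\so(3)$.

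As an application, we extend the homeomorphism of Bischoff, del Pino and Witte, between isotopy classes of hypersurface algebroids and a character variety, to singular hypersurfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vector fields tangent to a smooth hypersurface $W\subset M$ are the sections of a Lie algebroid, known as the logarithmic or $b$-tangent bundle \cite{Mel93}. Tangency of order $k$ leads to Scott's $b^{k+1}$-tangent bundles \cite{Sco16} and, more generally, to the \emph{hypersurface algebroids of $b^{k+1}$-type} of Bischoff, del Pino and Witte \cite{BPW25}. For fixed $k\geq 1$ these algebroids share their leaves and their local model $\langle z^{k+1}\partial_z,\partial_{u_1},\dots,\partial_{u_{n-1}}\rangle$, and yet they have moduli. Write $G_{k,1}$ for the group of $k$-jets of diffeomorphisms of $(\RR,0)$ and $G^0_{k,1}$ for its identity component. When $W$ is smooth, closed and connected, \cite[Corollary 8.42]{BPW25} shows that the space of isotopy classes is homeomorphic to
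\begin{equation}\label{eq:BPW}
\Hom_{\nu}(\pi_1(W),G_{k,1})/G^0_{k,1}.
\end{equation}
Here $\nu$ is the normal bundle, and the subscript selects the representations whose orientation character is $w_1(\nu)$.

The proof of this result takes place on a principal bundle over the single leaf $W$. It does not apply once $W$ crosses itself, since the algebroid then degenerates along several leaves which accumulate on one another. In this paper we treat the same classification problem for an arbitrary singular foliation, that is, for an involutive and locally finitely generated sheaf of $C^\infty$-modules of vector fields.

\begin{definition}\label{def:form}
Let $\F$ be a singular foliation on $M$. An \emph{isotopy} is a smooth path of diffeomorphisms, starting at the identity, which preserve every leaf of $\F$. A singular foliation $\F'$ is a \emph{form} of $\F$ if, for each $x\in M$, the germs of $\F$ and $\F'$ at $x$ are related by a germ of isotopy fixing $x$. The set of isotopy classes of forms is denoted by $\M(\F)$.
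\end{definition}

Being forms of one another is an equivalence relation on the singular foliations with given leaves. The sets $\M(\F)$ therefore contain everything in their isotopy classification that is not local. If $\F$ is of $b^{k+1}$-type, then $\M(\F)$ is the set \eqref{eq:BPW}. This suggests the question: \emph{are the forms of every singular foliation classified by holonomy?}

\subsection{Riemann-Hilbert correspondence}
The group $G^0_{k,1}$ is replaced by a sheaf of groups $\Out(\F)$ on $M$, which is locally constant along the leaves. Its stalk at $x$ consists of the homotopy classes of germs of isotopies that fix $x$ and end at a symmetry of $\F$, modulo those generated by sections of $\F$. Every form determines a torsor under this sheaf, its \emph{holonomy}. We obtain a map
\[
RH:\M(\F)\longrightarrow H^1(M,\Out(\F)).
\]

Let $\T$ be the sheaf of all vector fields tangent to the leaves of $\F$. It need not be finitely generated. Its sections vanishing at $x$ act on the normal space of the leaf through a Lie algebra of matrices $\mathfrak l_x(\T)$. Our main result, in simplified form, is the following.

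\begin{namedtheorem}[Theorem \ref{thm:RH}]
Let $\F$ be any singular foliation on a manifold $M$. The map $RH$ is a bijection if $\dim M\leq 4$, and it is surjective if $\dim M\leq 5$. It is a bijection in every dimension if no $\mathfrak l_x(\T)$ contains a copy of $\so(3)$.
\end{namedtheorem}

The last condition holds when all leaves have codimension at most two, and when the leaves are the strata of a hypersurface which is locally an arrangement of hyperplanes. Non-compact leaves and infinite orders of vanishing are allowed.

Both bounds on the dimension are optimal. In Section \ref{sec:examples} we describe a foliation on $S^2\times\RR^3$ for which $RH$ has an infinite fibre, and one on $\RR P^3\times\RR^3$ for which it is not surjective. The answer to the question is thus negative in general. However, the failure is always discrete, as the next statement of Ehresmann--Thurston type shows.

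\begin{namedtheorem}[Theorem \ref{thm:families}]
Let $\F$ be any singular foliation. Every deformation of the holonomy of a form, parametrized by a cube, comes from a deformation of the form. The latter is unique up to a family of isotopies.
\end{namedtheorem}

\subsection{Singular hypersurfaces}
In Section \ref{sec:character} we return to Lie algebroids. We consider those that degenerate to finite order along a compact, possibly singular, hypersurface, in the sense of Definition \ref{def:finitetype}. No local normal form is assumed at the singular points. The stalks of $\Out$ turn out to be Lie groups, so that $H^1(M,\Out)$ is a finite dimensional character variety. Theorem \ref{thm:homeo} shows that the bijection of Theorem \ref{thm:RH} is then a homeomorphism, where $\M$ carries the topology generated by smooth families.

Suppose for instance that $W$ has normal crossings, so that it is locally the zero set of $f=z_1\cdots z_r$ in coordinates $(z,u)$. There are two natural versions of the $b^{k+1}$-model:
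\begin{equation}\label{eq:models}
\begin{aligned}
\text{\emph{total type}:}\quad&\{X: X(f)\in(f^{k+1})\}=\langle f^kz_1\partial_{z_1},\ z_i\partial_{z_i}-z_1\partial_{z_1},\ \partial_{u_j}\rangle,\\
\text{\emph{split type}:}\quad&\{X: X(z_i)\in(z_i^{k+1})\text{ for all }i\}=\langle z_i^{k+1}\partial_{z_i},\ \partial_{u_j}\rangle.
\end{aligned}
\end{equation}
They have the same leaves and the same determinant, but different moduli.

\begin{namedtheorem}[Corollary \ref{cor:nc}]
Let $W\subset M$ be a compact connected hypersurface with normal crossings. The space of isotopy classes of algebroids of total type is homeomorphic to \eqref{eq:BPW}, where $\pi_1(W)$ is the fundamental group of the singular space $W$ and $\nu$ is the line bundle of the divisor. For split type it is homeomorphic to the product of the spaces \eqref{eq:BPW} of the components of the normalization of $W$.
\end{namedtheorem}

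For smooth $W$, both cases give back the theorem of \cite{BPW25}, including its topology (Remark \ref{rem:recover}).

\subsection{Open questions}
We do not classify the local models themselves, and we do not compute the fibres of $RH$ outside the range of Theorem \ref{thm:RH}. For singular $W$, we have not determined whether the topology that we use on $\M$ agrees with the one induced by $C^\infty$-convergence of frames.

\subsection{Relation to other work}
The closest result is the theorem of \cite{BPW25} quoted above. Its sequel \cite{BW26} also works with smooth hypersurfaces and finite order. A set-theoretic classification near a smooth hypersurface was found independently by Francis \cite{Fra23}. Fischer and Laurent-Gengoux \cite{FLG24}, building on \cite{LGR19}, classify formal neighbourhoods of one leaf with an arbitrary transverse model, and we take from them the idea of using outer symmetries as coefficients. These results concern one leaf at a time. They do not see the moduli of Corollary \ref{cor:nc} when $W$ is a figure eight in the plane, since all of its leaves are contractible.

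Several of our tools are borrowed. Concordance is used as in Haefliger's classification of foliations, and it is converted into isotopy by Moser's argument. The gluing in Appendix \ref{app:gluing} follows Gromov's method of flexible sheaves \cite{Gro86}. The exponential charts of Section \ref{sec:groups} are the path-holonomy bisubmersions of Androulidakis and Skandalis \cite{AS09}. The Lie group $H$ constructed there is a version of their holonomy group, which was studied in \cite{AZ14} and shown to be smooth by Debord \cite{Deb13}. Leaf-preserving diffeomorphisms were linearized by Khokhliuk and Maksymenko \cite{KM22} under a scalability assumption. In Appendix \ref{app:contract} we avoid any such assumption by an iteration whose convergence is proved by interpolation, in the spirit of \cite{Ham82,Zun06}.

\section{Concordances and holonomy}\label{sec:holonomy}

In this section we construct the sheaf $\Out(\F)$ and the map $RH$. Isotopies move points, so they cannot be restricted to open sets. We therefore encode them by foliations on a product.

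Throughout, $\F$ is a singular foliation on an $n$-manifold $M$, its value at $y$ is $T_y\F\subset T_yM$, and $I=[0,1]$. An object defined \emph{on} a closed subset is a germ along it. We use three standard facts \cite[Section 1]{AS09}.
\begin{itemize}
\item A map $f$ transverse to $\F$ pulls it back, functorially, to a singular foliation $f^{-1}\F$ with tangent spaces $df^{-1}(T\F)$.
\item The flow of a time-dependent section of $\F$ preserves $\F$. It transforms local generators by a matrix that solves a linear ODE, and hence depends smoothly on parameters.
\item If a section $Z$ of $\F$ is transverse to a hypersurface, then on a flow box $\F$ is pulled back from the hypersurface by the projection along $Z$. In particular, $\F$ splits near each point as the product of the leaf with a foliation on a slice.
\end{itemize}

\subsection{Adapted foliations}

\begin{definition}
Let $P$ be a manifold. A singular foliation $\C$ on an open subset of $M\times P$ is \emph{adapted} to $\F$ if $T_{(y,p)}\C=T_y\F\oplus T_pP$ at every point.
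\end{definition}

A smooth map is \emph{over $M$} if it commutes with the projections to $M$. Such maps are transverse to all adapted foliations, and pull them back to adapted foliations. In particular, $\C$ has slices $\C_p$. A foliation $\F'$ with the same leaves as $\F$ pulls back to an adapted foliation $\F'_P$, which we call \emph{constant}.

\begin{definition}
A \emph{family at $x$} is a smooth map $\phi(y,p)=\phi_p(y)\in M$, defined on $\{x\}\times P\subset M\times P$, such that each $\phi_p$ is a germ of diffeomorphism fixing $x$ and the velocity fields $(\partial_{p_i}\phi_p)\circ\phi_p^{-1}$ lie in $\T$. The family is \emph{inner} if its velocity fields are combinations of local generators of $\F$ with coefficients smooth in $(y,p)$. We write $G_x$ and $\Inn_x$ for the groups of germs joined to the identity by a family and by an inner family, respectively.
\end{definition}

The velocity fields lie in $\T$ exactly when each map $p\mapsto\phi_p(y)$ stays locally in one leaf. Homotopy groups and universal covers of $G_x$ are defined using families, and those of $\Inn_x$ using inner families.

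\begin{lemma}\label{lem:trivial}
\begin{itemize}
\item[a)] Let $D$ be a cube containing $p_0$, or a disc centred at $p_0$. If $\C$ is adapted on $\{x\}\times D$, then $\C=\phi^{-1}\C_{p_0}$ for a family $\phi$ with $\phi_{p_0}=\id$.
\item[b)] Two families in $G_x$ satisfy $\phi^{-1}\F=\psi^{-1}\F$ if and only if $\alpha_p=\psi_p\phi_p^{-1}$ is an inner family of germs preserving $\F$.
\end{itemize}
\end{lemma}
\begin{proof}
The tangent spaces of $\C$ have constant rank along $\{x\}\times D$. Hence $\C$ has sections which take the values $\partial_{p_i}$ at the points of this set. After inverting the matrix of their $D$-components, they have the form $\partial_{p_i}+Y_i$, with $Y_i$ tangent to the leaves of $\F$ and zero at $x$. Projecting along these vector fields, one coordinate at a time, proves a).

The equality in b) says that $\hat\alpha(y,p)=(\alpha_p(y),p)$ preserves $\F_P$. If so, each $\alpha_p$ preserves $\F$, and the velocity fields $\hat\alpha_*\partial_{p_i}-\partial_{p_i}$ lie in $\F_P$. Conversely, if $\alpha$ is inner then $\hat\alpha^{-1}\F_P$ contains all $\partial_{p_i}$. It is then locally constant in $p$, with slices $\alpha_p^{-1}\F=\F$.
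\end{proof}

A \emph{concordance} from $\F_0$ to $\F_1$ is an adapted foliation on $M\times I$ which is constant near the two ends, with slices $\F_0$ and $\F_1$ there.

\begin{lemma}\label{lem:moser}
Two foliations with the same leaves as $\F$ are isotopic if and only if they are concordant.
\end{lemma}
\begin{proof}
An isotopy $\psi:M\times I\to M$, stationary near the ends, gives the concordance $\psi^{-1}\F_0$. Conversely, let $\C$ be a concordance and fix a complete metric on $M$. Near each point, $\C$ has a section $\partial_t+Y$ with $Y$ tangent to the leaves of $\F$ and zero at that point. A partition of unity gives a global section of this form with $|Y|\leq1$. The flow of $Y$ exists for $t\in I$, and it carries $\F_0$ to $\F_1$.
\end{proof}

\subsection{The holonomy of a form}
Two concordances from $\F_0$ to $\F_1$ are \emph{homotopic} if they are joined by an adapted foliation over $I^2$ which is constant near the two remaining sides. Since adapted foliations can be reparametrized and glued, the homotopy classes of concordances on $\{x\}\times I$ form a groupoid, exactly as for paths in a space. A concordance on $\{x\}\times I$ is also defined at nearby points. These classes are therefore the stalks of a sheaf $\Pi(\F_0,\F_1)$ on $M$.

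\begin{definition}
The \emph{sheaf of outer automorphisms} is $\Out(\F)=\Pi(\F,\F)$. The \emph{holonomy} of a form $\F'$ is the $\Out(\F)$-torsor $\Hol(\F')=\Pi(\F,\F')$. We set $RH[\F']=[\Hol(\F')]$.
\end{definition}

This map is well defined by Lemma \ref{lem:moser}. The stalks have the description announced in the introduction.

\begin{lemma}\label{lem:stalk}
Sending a path $\phi$ in $G_x$ to $\phi^{-1}\F$ induces a bijection
\[
\widetilde{\Inn}_x\backslash\{\tilde g\in\widetilde G_x: g^{-1}\F=\F'\}\cong\Pi(\F,\F')_x .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:trivial} the map is well defined and surjective, and every homotopy from $\phi^{-1}\F$ to $\psi^{-1}\F$ equals $\Phi^{-1}\F$ for a family over $I^2$ with $\Phi_{0,0}=\id$. Apply part b) of that lemma to the four sides. It shows that the coset of $\tilde\Phi_{1,1}$ is the coset of $\tilde\phi_1$, and also that of $\tilde\psi_1$.
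\end{proof}

The same constructions apply to $(M\times P,\F_P)$, and give sheaves $\Pi(\C,\C')$ for adapted foliations.

\begin{lemma}\label{lem:pullback}
For every map $f$ over $M$, pullback induces an isomorphism $f^{-1}\Pi(\C,\C')\cong\Pi(f^{-1}\C,f^{-1}\C')$.
\end{lemma}
\begin{proof}
Two germs of maps over $M$ which send $(x,p)$ to $(x,p')$ are joined by a linear homotopy of such germs, in a chart around $p'$. Pulling back along this homotopy gives a natural isomorphism between the two functors that they induce on the groupoids of germs. Choose any germ $f'$ over $M$ which sends $f(x,p)$ back to $(x,p)$. Then $ff'$ and $f'f$ induce functors isomorphic to the identity, so $f$ induces an equivalence.
\end{proof}

In particular, $\Out(\F_P)$ is the pullback of $\Out(\F)$. By the splitting theorem, $\Out(\F)$ is then locally constant along the leaves.

If the slices of $\C$ are forms, it also follows that $\Hol(\C):=\Pi(\F_P,\C)$ is a local system on each $\{x\}\times P$, with stalks $\Hol(\C_p)_x$. When $\C$ is a concordance, \emph{parallel transport along $\{x\}\times I$ is concatenation with $\C$}. Indeed, let $\chi:I\to I$ be a smooth step function. The pullback of $\C$ under $(y,t,s)\mapsto(y,t\chi(s))$ is a section of $\Pi((\C_0)_I,\C)$ which is trivial at $t=0$ and equals $[\C]$ at $t=1$.

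\section{The local structure groups}\label{sec:groups}

Holonomy only records concordances up to homotopy. To see what it forgets, we need the higher homotopy groups of $G_x$ and $\Inn_x$. In this section we compare them with those of matrix groups.

The linear parts of the sections of $\F$ and $\T$ vanishing at $x$ generate connected Lie groups $\hat L_x(\F)\subset\hat L_x(\T)\subset\GL(T_xM)$. Let $L_x(\F)\subset L_x(\T)$ be their images in $\GL(T_xM/T_x\F)$, so that $L_x(\T)$ has Lie algebra $\mathfrak l_x(\T)$. These groups need not be closed, and they carry their Lie group topologies.

\begin{theorem}\label{thm:local}
Taking the derivative at $x$ has the following properties.
\begin{itemize}
\item[a)] $\pi_j(G_x)\to\pi_j(\hat L_x(\T))$ is injective for $j\geq1$.
\item[b)] $\pi_j(\Inn_x)\to\pi_j(\hat L_x(\F))$ is injective for $j=1$ and bijective for $j\geq2$.
\end{itemize}
\end{theorem}

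\begin{proof}[Proof of a)]
Let $\phi$ be a family over $I^j$, equal to the identity near the boundary, and let $h(p,t)$ be a null-homotopy of its linear part relative to the boundary. Choose a linear map $\sigma$ lifting the Lie algebra of $\hat L_x(\T)$ to sections of $\T$ vanishing at $x$. Let $\psi_{p,t}$ be the flow of $\sigma(\partial_th\,h^{-1})$. Then $\psi_{p,t}\phi_p$ is a homotopy from $\phi$ to a family tangent to the identity at $x$. Such a family is null-homotopic by Proposition \ref{prop:contract}.
\end{proof}

\subsection{The group of inner germs}
We prove b) in three steps, using coordinates in which $x=0$.

Let $\mathcal E$ be the module of germs in $\F$ that vanish at $0$. It is involutive and finitely generated. Let $\mathfrak m$ be the ideal of functions vanishing at $0$, and give $\g=\mathcal E/\mathfrak m\mathcal E$ the negative of the bracket of vector fields. Choose a linear section $a\mapsto X_a$ of $\mathcal E\to\g$. Its image generates $\mathcal E$ by Nakayama's lemma. For a smooth germ $c:(\RR^n,0)\to\g$, the definition of $\g$ gives
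\begin{equation}\label{eq:minimal}
X_{c(y)}(y)=0\text{ for all $y$ near }0\quad\Longrightarrow\quad c(0)=0 .
\end{equation}

Put $e(a,y)=\exp(X_a)(y)$. Differentiating the flow in time, and then in $a$, we find
\begin{align}
e(a,y)-y&=\beta(a,y)X_a(y),&\beta(a,y)&=\textstyle\int_0^1D\exp(sX_a)(y)\,ds,\label{eq:displace}\\
\partial_ae(a,y)v&=X_{J(a,y)v}(e(a,y)),&J(a,0)&=\textstyle\int_0^1e^{s\ad a}\,ds.\label{eq:dexp}
\end{align}
The smooth matrix $J$ is obtained by expanding $\int_0^1\exp(sX_a)_*X_v\,ds$ in the generators. We write $[c]$ for the germ $y\mapsto e(c(y),y)$. Its derivative at $0$ is that of $\exp X_{c(0)}$, so it is a diffeomorphism. By \eqref{eq:dexp}, every smooth family $[c_p]$ is inner.

\subsubsection{Step 1: A Lie group quotient}

\begin{lemma}\label{lem:H}
There are a connected Lie group $H$ with Lie algebra $\g$ and a homomorphism $\rho:\Inn_x\to H$, smooth on inner families, with the following properties.
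\begin{itemize}
\item[a)] $\rho[c]=\exp c(0)$.
\item[b)] If $\phi$ is an inner family, every smooth homotopy of $\rho(\phi)$ lifts to an inner homotopy of $\phi$, which is stationary wherever the given homotopy is.
\item[c)] If $\phi$ is an inner family and $\rho(\phi_{p_1})=1$, then $\phi_p=[c_p]$ near $p_1$, with $c$ smooth and $c_{p_1}(0)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tilde H$ be the simply connected group of $\g$. Let $\Omega\subset\g$ be a ball around $0$ on which $\exp$ is an embedding and $\beta(\cdot,0)$ is invertible. The velocity fields of an inner family $\phi$ project to a $\g$-valued $1$-form which satisfies the Maurer--Cartan equation. Over a simply connected base this form equals $dh\,h^{-1}$ for a map $h$ to $\tilde H$, which we call a development of $\phi$. Along a path starting at $(\id,1)$, the germ $\phi_t$ acts on $\g$ by $\Ad h_t$. Hence the endpoints $(\phi_1,h_1)$ of such paths form a subgroup $\Gamma\subset\Inn_x\times\tilde H$, which projects onto both factors. The path $[tc]$ shows that $([c],\exp c(0))\in\Gamma$. We make two observations.

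First, homotopies of developments lift. Given a homotopy $h(p,t)$, compose $\phi_p$ with the flow of $X_{\partial_th\,h^{-1}}$. The result is inner in all variables, by variation of constants. Its development agrees with $h$ at $t=0$ and solves the same ODE in $t$, so it is $h$.

Second, let $\phi_t$ be an inner path, possibly with parameters, such that $\phi_0=[c_0]$ with $c_0(0)\in\Omega$. Suppose that its development $h_t$, started at $\exp c_0(0)$, stays in $\exp\Omega$. Write $\partial_t\phi_t(y)=X_{w(t,y)}(\phi_t(y))$ and solve
\[
J(c_t(y),y)\,\partial_tc_t(y)=w(t,y).
\]
At $y=0$ the solution is $\log h_t$, so it exists for all $t\in I$ when $y$ is small. By \eqref{eq:dexp}, the curves $e(c_t(y),y)$ and $\phi_t(y)$ solve the same initial value problem. Thus $\phi_t=[c_t]$.

Now let $(\phi,\exp a)\in\Gamma$ with $a\in\Omega$. By the first observation it is the endpoint of a path with development $\exp(ta)$. By the second, $\phi=[c]$ with $c(0)=a$. If $\phi=\id$, then \eqref{eq:displace} and \eqref{eq:minimal} give $a=0$. The normal subgroup $\Lambda=\{h:(\id,h)\in\Gamma\}$ is therefore discrete, and $\Gamma$ defines a homomorphism $\rho$ to $H=\tilde H/\Lambda$. We have already proved a) and b), and that $\phi_{p_1}=[c]$ with $c(0)=0$ in the situation of c). The second observation, applied along the segments issuing from $p_1$, completes the proof.
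\end{proof}

\subsubsection{Step 2: Contracting the kernel}

\begin{lemma}\label{lem:kernel}
The map $\rho$ induces isomorphisms on $\pi_j$ for all $j\geq1$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:H} b) yields the usual long exact sequence. It therefore suffices to contract, within $\ker\rho$, an inner family $\phi:I^j\to\ker\rho$ which is the identity near the boundary, for $j\geq0$. Consider the sheaf on $I^j$ of smooth solutions of
\[
\phi_p=[c_p],\qquad c_p(0)=0 .
\]
Fix $p_1$ and apply Lemma \ref{lem:H} c) to the family $\exp(X_a)\phi_p$ near $(0,p_1)$. We obtain a smooth map $\kappa$ with
\[
e(a,\phi_p(y))=e(\kappa(a,p,y),y),\qquad\kappa(a,p,0)=a .
\]
By the implicit function theorem, each $c$ with $c_p(0)=0$ is uniquely of the form $\kappa(a(p,y),p,y)$ with $a(p,0)=0$. By \eqref{eq:displace}, it is a solution if and only if
\[
X_{a(p,y)}(\phi_p(y))=0 .
\]
This condition is linear in $a$. Thus solutions exist near $p_1$, and any two of them can be interpolated with a cut-off function of $p$. Start from $c=0$ near $\partial I^j$ and extend it successively over the members of a finite cover by such neighbourhoods. This gives a global solution, and $[tc_p]$ is the required contraction.
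\end{proof}

\subsubsection{Step 3: Excluding circles}
By Lemma \ref{lem:H}, the derivative at $0$ factors through a surjective homomorphism $H\to\hat L_x(\F)$. Part b) of Theorem \ref{thm:local} follows if the identity component of its kernel is contractible. A connected Lie group retracts onto a maximal compact subgroup, so the next lemma finishes the proof.

\begin{lemma}
The kernel of $H\to\hat L_x(\F)$ contains no circle subgroup.
\end{lemma}
\begin{proof}
Let $a_0\in\g$ satisfy $\exp a_0=1$ and $DX_{a_0}(0)=0$. We must show that $a_0=0$. The operator $\ad a_0$ is semisimple, with eigenvalues in $2\pi i\ZZ$. Hence $Q_0=J(a_0,0)$ is the spectral projection onto its kernel. By Lemma \ref{lem:H}, for $(a,y)$ near $(a_0,0)$ we have
\begin{equation}\label{eq:return}
e(a,y)=e(c(a,y),y),\qquad c(a_0,0)=0,\qquad\partial_ac(a_0,0)=Q_0 .
\end{equation}
The last equality comes from differentiating $\exp c(a,0)=\exp a$.

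Write $[X_a,X_w](y)=X_{S(a,y)w}(y)$, with $S$ a smooth matrix and $S(a_0,0)=-\ad a_0$. Let $Q(a,y)$ be the spectral projection of $S(a,y)$ for the eigenvalues in the unit disc. Near $(a_0,0)$ it is smooth and close to $Q_0$, and $S$ is invertible on $\ker Q$ with uniformly bounded inverse. By \eqref{eq:return} and the implicit function theorem, the equation $Q_0Q(a,y)c(a,y)=0$ has a smooth solution $a(y)\in a_0+\im Q_0$ with $a(0)=a_0$. Since $Q_0$ is injective on $\im Q$, we have $c\in\ker Q$ at $(a(y),y)$.

Fix a small $y$, and abbreviate $a=a(y)$ and $c=c(a(y),y)$. The constants $C$ below do not depend on $y$. Let $\mu$ be the norm of the linear map $w\mapsto X_w(y)$ on $\ker Q(a,y)$. The identity
\[
X_{Sw}(y)=DX_w(y)X_a(y)-DX_a(y)X_w(y)
\]
gives $\mu\leq C|X_a(y)|+C|DX_a(y)|\,\mu$. Since $DX_{a}(y)\to0$ as $y\to0$, it follows that $\mu\leq C|X_a(y)|$. On the other hand, \eqref{eq:displace} and \eqref{eq:return} give $\beta(a,y)X_a(y)=\beta(c,y)X_c(y)$, and both matrices tend to the identity. Hence
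\[
|X_a(y)|\leq2|X_c(y)|\leq2\mu|c|\leq C|c|\,|X_a(y)| .
\]
As $c\to0$, we conclude that $X_{a(y)}(y)=0$ for all small $y$. By \eqref{eq:minimal}, $a_0=0$.
\end{proof}

\subsection{Aspherical points}

\begin{definition}
A point $x$ is \emph{aspherical} if $L_x(\F)\to L_x(\T)$ is injective on $\pi_1$ and bijective on $\pi_j$ for $j\geq2$. We write $\Sigma(\F)\subset M$ for the set of points that are not aspherical.
\end{definition}

\begin{corollary}\label{cor:aspherical}
At an aspherical point, $\pi_j(\Inn_x)\to\pi_j(G_x)$ is injective for $j\geq1$ and surjective for $j\geq2$.
\end{corollary}
\begin{proof}
The linear parts of the sections of $\mathfrak m\F$ fill out $\Hom(T_xM,T_x\F)$. For both $\F$ and $\T$, the group $\hat L_x$ thus consists of all block triangular matrices with diagonal blocks in $\GL^+(T_x\F)$ and $L_x$. Hence $\hat L_x(\F)\to\hat L_x(\T)$ is also injective on $\pi_1$ and bijective on the higher groups. Now apply Theorem \ref{thm:local}.
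\end{proof}

The dimension of a subset of $M$ is understood in the sense of dimension theory, as recalled in Appendix \ref{app:gluing}.

\begin{proposition}\label{prop:sigma}
If $x\in\Sigma(\F)$, then $\mathfrak l_x(\T)$ contains a copy of $\so(3)$. Moreover, $\Sigma(\F)$ is empty or has dimension at most $n-3$.
\end{proposition}
\begin{proof}
If there is no such copy, the maximal compact subgroups of $L_x(\F)$ and $L_x(\T)$ are tori, and we can choose the first inside the second. An inclusion of tori is injective on $\pi_1$, and tori have no higher homotopy. So $x$ is aspherical.

Let $M_s$ be the union of the leaves of dimension $s$, which is locally closed. Take $x\in\Sigma(\F)\cap M_s$ and a splitting chart at $x$. In this chart, the slice components of any section of $\T$ vanish on $M_s$. Their differentials at $x$ include the rows of all matrices in $\mathfrak l_x(\T)$. These rows span a space of dimension at least three, because the invariants of a non-trivial representation of $\so(3)$ have codimension at least three. Near $x$, the set $M_s$ therefore lies in a submanifold of codimension three. This gives $\dim(\Sigma(\F)\cap M_s)\leq n-3$, and the sum theorem concludes the proof.
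\end{proof}

\section{The Riemann-Hilbert correspondence}

We now pass from the local results of the previous section to global ones. We first classify single forms and then treat families.

\subsection{Isotopy classification}

\begin{theorem}\label{thm:RH}
Let $\F$ be a singular foliation on a manifold $M$. The map
\[
RH:\M(\F)\to H^1(M,\Out(\F))
\]
is surjective if $\dim\Sigma(\F)\leq2$, and bijective if $\dim\Sigma(\F)\leq1$. In particular:
\begin{itemize}
\item It is bijective if $\dim M\leq4$, and surjective if $\dim M\leq5$.
\item It is bijective if no $\mathfrak l_x(\T)$ contains a copy of $\so(3)$.
\end{itemize}
\end{theorem}

The two special cases follow from Proposition \ref{prop:sigma}.

\subsubsection{Step 1: Marked foliations}
Fix an $\Out(\F)$-torsor $E$. An \emph{$E$-marked foliation} on an open set $V\subset M\times\RR^j$ is an adapted foliation $\C$ together with an isomorphism of torsors $\theta$ from the pullback of $E$ to $\Hol(\C)$. Marked foliations form a sheaf, and by Lemma \ref{lem:pullback} they pull back along maps over $M$. For a closed set $K\subset M$ and $j\geq0$, consider the following property.
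\begin{itemize}
\item[$(F_j)$] Every $E$-marked foliation on $K\times\partial I^j$ extends to $K\times I^j$.
\end{itemize}
Since $\partial I^0$ is empty, $(F_0)$ for $K=M$ says that $E$ is the holonomy of a form. Property $(F_1)$ for $K=M$ implies that any two forms with holonomy $E$ are concordant, and hence isotopic by Lemma \ref{lem:moser}.

\subsubsection{Step 2: Extension at a point}

\begin{lemma}\label{lem:point}
Every point has $(F_0)$, $(F_1)$ and $(F_2)$. An aspherical point has $(F_j)$ for all $j$.
\end{lemma}
\begin{proof}
Property $(F_0)$ holds because $E$ is locally trivial. For $j\geq1$, let $(\C,\theta)$ be given on $\{x\}\times\partial I^j$. After reparametrizing a collar, we may assume that it is constant in the radial direction near a smooth sphere $S^{j-1}$ parallel to the boundary. We have to extend it over the enclosed disc.

For $j=1$, the two markings give an equivariant bijection $\Hol(\C_0)_x\to\Hol(\C_1)_x$. It is concatenation with some concordance. Using this concordance as the extension, parallel transport matches the two markings.

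For $j\geq2$ it suffices to extend $\C$. Indeed, the markings of an extension form a local system on the disc, and the sphere is connected. It is thus enough to show that the restriction of $\C$ to $\{x\}\times S^{j-1}$ is concordant to a constant foliation.

If $j=2$, view this restriction as a concordance from one slice to itself. The existence of $\theta$ shows that its parallel transport is trivial. It is therefore homotopic to the constant concordance.

Finally, let $j\geq3$ and let $x$ be aspherical. By Lemma \ref{lem:trivial}, we have $\C=\phi_\pm^{-1}\F$ on the two hemispheres, and $\alpha=\phi_+\phi_-^{-1}$ is an inner family near the equator. The equator is connected. After multiplying $\phi_-$ on the left by one value of $\alpha$, we may assume that $\alpha$ takes values in $\Inn_x$. It is null-homotopic in $G_x$, since each of $\phi_\pm$ is defined on a disc. By Corollary \ref{cor:aspherical}, it extends to an inner family on the lower hemisphere. Then $\phi_+$ and $\alpha\phi_-$ glue to a family $\phi:S^{j-1}\to G_x$ with $\C=\phi^{-1}\F$. By the same corollary, $\phi$ is homotopic to an inner family in $\Inn_x$. Such a family pulls $\F$ back to the constant foliation, so the homotopy gives the required concordance.
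\end{proof}

\subsubsection{Step 3: Gluing}
We apply Lemma \ref{lem:gluing} with $\Sigma=\Sigma(\F)$, whose hypotheses hold by Lemma \ref{lem:point}. It shows that $M$ has $(F_0)$ if $\dim\Sigma\leq2$, and $(F_1)$ if $\dim\Sigma\leq1$. By Step 1, this proves Theorem \ref{thm:RH}.\hfill\qedsymbol

\subsection{Families}
For a manifold $B$, let $\F^B$ be the foliation on $M\times B$ generated by $\F$ alone, so that its leaves lie in the fibres over $B$. A \emph{family of forms} is a form of $\F^B$. Locally it is given by $g_b^{-1}\F$, where $g_b$ is the endpoint of an isotopy depending smoothly on $b$. A \emph{family of torsors} is a torsor under $\Out(\F^B)$. Both kinds of families, as well as concordances and sections of $\Out(\F^B)$, pull back along smooth maps of the base by substitution. In particular, they restrict to each $M\times\{b\}$.

\begin{theorem}\label{thm:families}
Let $\F$ be any singular foliation. Let $E$ be a family of torsors over $\RR^m$, let $\F'$ be a form, and let $\theta_0:E_0\cong\Hol(\F')$. Then over $(-1,1)^m$ there is a family of forms which restricts to $\F'$ at $0$, together with an isomorphism from $E$ to its holonomy extending $\theta_0$. On every smaller cube, any two such families are related by a family of isotopies.
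\end{theorem}

The proof rests on the fact that a trivialization of the holonomy of a family determines a foliation transverse to the fibres over $B$. Given an adapted foliation $\C$ with parameters in $B\times P$, let $\C^v$ consist of its sections with no $B$-component. It is adapted to $\F^B$, with parameters in $P$. The same operation applies to concordances, and hence to markings by the trivial torsor.

\begin{lemma}\label{lem:vertical}
The map $(\C,\theta)\mapsto(\C^v,\theta^v)$ is an isomorphism between the sheaves on $M\times B\times P$ of trivially marked foliations adapted to $\F$ and to $\F^B$.
\end{lemma}
\begin{proof}
Replacing $\F$ by $\F_P$, we may assume that $P$ is a point. By Lemma \ref{lem:stalk}, the two stalks at $(x,b)$ are the coset spaces $\widetilde{\Inn}\backslash\widetilde G$ of $\F_B$ and of $\F^B$. The groups of $\F^B$ are contained in those of $\F_B$, and the inclusion induces a right inverse of our map. This right inverse is surjective. Indeed, by the proof of Lemma \ref{lem:trivial}, a concordance starting at $\F_B$ is trivialized by a vector field $\partial_t+Y$ in which $Y$ has no $B$-component.
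\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Let $B$ be a closed cube centred at $0$. For $V\subset M\times\RR^j$ open, let $\Q(V)$ be the set of $E$-marked foliations on $V\times B$ that are adapted to $\F^B$ and restrict to the constant pair $(\F',\theta_0)$ at $b=0$. We claim that every point $x\in M$ has all the properties $(F_j)$ for the sheaf $\Q$.

First, $E$ is trivial on $\{x\}\times B$. To see this, subdivide $B$ into small cubes on which it is trivial, and merge them one direction at a time. When two boxes are merged, the transition section is defined near their common face. It extends over one of the boxes, by pulling it back along a smooth map which is the identity near the face and takes values in its domain.

By Lemma \ref{lem:vertical}, a section of $\Q$ on $\{x\}\times\partial I^j$ can now be regarded as a trivially marked foliation adapted to $\F$, with parameters $(b,p)$. Pull it back along $(y,b,p)\mapsto(y,\chi(p)b,p)$, where $\chi:I^j\to I$ equals $1$ near $\partial I^j$ and vanishes outside a thin collar. The result is the constant pair $(\F',\theta_0)$ where $\chi$ vanishes identically, so it extends over $I^j$. This proves the claim.

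Lemma \ref{lem:gluing}, with $\Sigma$ empty, gives $(F_0)$ and $(F_1)$ for $M$. The first is the existence statement. The second gives a concordance between any two solutions, and Lemma \ref{lem:moser} for $\F^B$ turns it into a family of isotopies.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we show that the bounds in Theorem \ref{thm:RH}, on both $\dim M$ and $\dim\Sigma(\F)$, cannot be improved.

Let $M=W\times\RR^3$, with $W$ embedded as the zero section. A smooth map $\ell:W\to\RR P^2$ is a line subbundle of the normal bundle. Let $\F_\ell$ consist of the vector fields tangent to $W$ whose linearization along $W$ preserves $\ell$ and the Euclidean metric. It is a singular foliation with leaves $W$ and $M\setminus W$. Its transverse model is generated by one rotation and by the vector fields vanishing to second order.

Let $\F$ be the foliation given by a constant line. Then $L_x(\F)=SO(2)$ and $L_x(\T)=\GL^+(3,\RR)$ for $x\in W$, so $\Sigma(\F)=W$. The sheaf $\Out(\F)$ is constant on $W$ and trivial elsewhere. Local gauge transformations with values in $SO(3)$ show that every $\F_\ell$ is a form of $\F$. Conversely, any form $\F'$ determines a map $W\to\RR P^2$, namely the axis of $L_x(\F')$. The homotopy class of this map is an isotopy invariant.

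\subsection{Dimension five}
Take $W=S^2$. Since $W$ is simply connected, $H^1(M,\Out(\F))$ is a point. However, there are infinitely many homotopy classes of maps $S^2\to\RR P^2$. Hence $\M(\F)$ is infinite, and $RH$ is not injective.

\subsection{Dimension six}
Take $W=\RR P^3$. The action on the orientation of the axis defines a homomorphism $\epsilon:\Out(\F)|_W\to\ZZ/2$. It sends the holonomy of a form to the orientation cover of its axis.

The homomorphism $\epsilon$ has a section. Indeed, the path of rotations from the identity to a half turn about a perpendicular line reverses the axis. Its square is a full turn, which is homotopic in $SO(3)$ to the full turn about the axis, and the latter is inner. So there is a torsor $E$ for which $\epsilon_*E$ is the cover $S^3\to\RR P^3$. The axis of a form with holonomy $E$ would give an odd map $S^3\to S^2$, contradicting the Borsuk--Ulam theorem. Hence $RH$ is not surjective.

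\section{The character variety}\label{sec:character}

In this last section we consider singular foliations $\A$ which are locally free of rank $n$. Equivalently, $\A$ is a Lie algebroid whose anchor is invertible on a dense set. We write $\delta$ for the determinant of the anchor in local frames, $W$ for its zero set, and $O_x$ for the stalk of $\Out(\A)$ at $x$. This group is trivial away from $W$. The leaves of codimension one are called \emph{walls}.

\subsection{The local models}

\begin{lemma}\label{lem:models}
At the origin of the models \eqref{eq:models}, we have $O_x\cong G^0_{k,1}$ for total type and $O_x\cong(G^0_{k,1})^r$ for split type. The isomorphisms are given by the action on $f$ modulo $f^{k+1}$, and on each $z_i$ modulo $z_i^{k+1}$, respectively.
\end{lemma}
\begin{proof}
The group $G_x$ consists of the germs $g=(e^{a_1}z_1,\dots,e^{a_r}z_r,u')$ fixing the origin, where the $a_i$ are smooth functions and $\det\partial_uu'(0)>0$. It retracts onto $\GL^+(n-r,\RR)$, whose loops are inner. By Lemma \ref{lem:stalk}, $O_x$ is the group of those $g\in G_x$ that preserve $\A$, modulo $\Inn_x$.

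Let $h$ denote $f$ in the first case and any $z_i$ in the second. Suppose that a function $F$ satisfies $\A(F)\subset(h^m)$, with $1\leq m\leq k+1$. Then $F$ is constant on $\{h=0\}$, so $F=F(0)+hF_1$, and $\A(F_1)\subset(h^{m-1})$. By induction, $F$ is a polynomial in $h$ modulo $h^m$. In particular, a symmetry $g$ satisfies $h\circ g\equiv q(h)$ modulo $h^{k+1}$ for a unique $q\in G^0_{k,1}$. This defines the homomorphisms of the statement, and they are trivial on $\Inn_x$.

The substitutions $z_1\mapsto z_1q(f)/f$ and $z_i\mapsto q_i(z_i)$ show that they are surjective. If $g$ lies in the kernel, then $\sum a_i\in(f^k)$ in the first case, and $a_i\in(z_i^k)$ in the second. Join $g$ to the identity by a path $g_t=(e^{ta_1}z_1,\dots,e^{ta_r}z_r,u'_t)$ in $G_x$. Then $h\circ g_t\equiv h$ modulo $h^{k+1}$, so this path is inner.
\end{proof}

\subsection{Algebroids of finite type}

\begin{definition}\label{def:finitetype}
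The algebroid $\A$ is of \emph{finite type} if the following conditions hold.
\begin{enumerate}
\item $W$ has a finite triangulation in which each open simplex lies in a leaf.
\item $\delta$ vanishes to finite order along every wall, and a locally defined smooth function which is divisible by $\delta$ near the walls is divisible by $\delta$.
\end{enumerate}
\end{definition}

Suppose, for example, that $W$ is compact and locally a finite union of hyperplanes, that the leaves are the strata, and that $\delta$ is a unit times a product of powers of the equations of the hyperplanes. Then (1) holds because Whitney stratified sets are triangulable \cite{Gor78}, and (2) holds by Hadamard's lemma. Each $\mathfrak l_x(\T)$ preserves the conormal lines of the hyperplanes through $x$, so it is abelian. Hence $\Sigma(\A)$ is empty.

Let $\A$ be of finite type. If a sheaf on $W$ is locally constant on the open simplices, then its sections over the open star of a simplex $\sigma$ are identified with its stalk at any point $x$ of $\sigma$ \cite[Section 8.1]{KS90}. The same holds for small conical neighbourhoods of $x$. This applies to $\Out(\A)$ and to its torsors. Writing $O_\sigma$ for the stalk along $\sigma$, and using the cover by the stars of the vertices, we obtain
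\begin{equation}\label{eq:character}
H^1(M,\Out(\A))=Z^1\Big/\prod_vO_v,\qquad
Z^1=\Big\{(g_{vw})\in\prod_{\text{edges}}O_{vw}: g_{uv}g_{vw}=g_{uw}\text{ in }O_{uvw}\Big\}.
\end{equation}
We call this quotient the \emph{character variety} of $\A$. The next lemma shows that $Z^1$ is a closed real analytic subset of a Lie group. We place no restriction on the number of components of a Lie group.

\begin{lemma}\label{lem:lie}
Each $O_x$ is naturally a finite dimensional Lie group with solvable identity component, and the restriction maps are smooth. The stalk of $\Out(\A^B)$ at $(x,b)$ is the group of germs at $b$ of smooth maps $B\to O_x$.
\end{lemma}
\begin{proof}
Consider the sheaf of Lie algebras $\oo=\{Y\in\T:[Y,\A]\subset\A\}/\A$. In a splitting chart with leaf coordinates $u$, such a $Y$ satisfies $[\partial_{u_i},Y]\in\A$, so it is independent of $u$ modulo $\A$. Thus $\oo$ is locally constant along the leaves. Let $U$ be a small neighbourhood of $x$ which meets $W$ in a cone, so that $\oo(U)=\oo_x$. Choose a point $w_i\in U$ in each simplex that meets $U$ and lies in a wall. Near $w_i$, the splitting theorem identifies $\A$ with the model \eqref{eq:models} for $r=1$ and some $k_i\geq0$. By condition (2), restriction gives an injection
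\begin{equation}\label{eq:walls}
\oo_x\hookrightarrow\bigoplus_i\oo_{w_i}=\bigoplus_i\operatorname{Lie}(G_{k_i,1}).
\end{equation}
Fix a linear lift of $\oo_x$ to vector fields on $U$.

A flat $\oo_x$-valued $1$-form $\sum Y_i\,db_i$ on $B$ defines an adapted foliation $\C=\langle\A,\partial_{b_i}+Y_i\rangle$ on $U\times B$ with $\C^v=\A^B$. Conversely, any such $\C$ is generated by $\A$ and by vector fields $\partial_{b_i}+Y_i(b)$, where the $Y_i(b)$ are infinitesimal symmetries. By \eqref{eq:walls}, their classes in $\oo_x$ are read off from finite jets at the points $w_i$, so they are smooth in $b$. The difference between $Y_i(b)$ and the chosen lift of its class lies in $\A$ for each $b$. Its coefficients in a frame are also smooth in $b$. Indeed, the ideal $\delta\,C^\infty(U)$ is closed by (2), so division by $\delta$ is continuous by the open mapping theorem. Hence $\C$ comes from a unique $\oo_x$-valued form, which is flat because $\C$ is involutive.

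Taking $B=I$ and $B=I^2$, we obtain a homomorphism $\tilde O_x\to O_x$ from the simply connected group of $\oo_x$. It is compatible with restriction and with conjugation by $O_x$. By Lemma \ref{lem:models}, its composition with $O_x\to\prod G^0_{k_i,1}$ integrates \eqref{eq:walls}. This composition is injective, because connected subgroups of a simply connected solvable Lie group are simply connected. So $\tilde O_x$ is a normal subgroup of $O_x$, and we declare it to be the identity component.

By Lemma \ref{lem:vertical}, a germ of $\Out(\A^B)$ at $(x,b)$ is a germ of a trivially marked foliation $(\C,\theta)$ with $\C^v=\A^B$. We have seen that $\C$ is a germ of a flat form. By Lemma \ref{lem:pullback}, $\theta$ amounts to its value at $b$, an element of $O_x$. Together these data are a germ of a smooth map $B\to O_x$.
\end{proof}

We give the set of forms the finest topology for which all families of forms are continuous, and $\M(\A)$ the quotient topology.

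\begin{theorem}\label{thm:homeo}
Let $\A$ be of finite type, with $\dim\Sigma(\A)\leq1$. Then $RH$ is a homeomorphism from $\M(\A)$ to the character variety \eqref{eq:character}.
\end{theorem}
\begin{proof}
The map is bijective by Theorem \ref{thm:RH}. Consider a family of forms over $B$, with holonomy $E$, and a point $b\in B$. The restriction of $E$ to $W\times\{b\}$ is locally constant on the open simplices. By Lemma \ref{lem:lie}, it is given by a cocycle which is a germ of a smooth map $B\to Z^1$. Since $W$ is compact, this map represents $E_{b'}$ for all $b'$ near $b$. Hence $RH$ is continuous.

For the inverse we use the uniformization theorem \cite[Theorem 0.1]{BM88}: a closed analytic subset of a real analytic manifold is the image of a manifold under a proper analytic map. Applying it in each component of $\prod O_{vw}$, we obtain a proper smooth surjection $B\to Z^1$, which is in particular a quotient map. By Lemma \ref{lem:lie}, it defines a family of torsors. Each member is the holonomy of a form, so by Theorem \ref{thm:families} the map $B\to\M(\A)$ lifts locally to families of forms. It is therefore continuous, and so is $RH^{-1}$.
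\end{proof}

\begin{remark}
The groups $O_x$ cannot be computed from formal symmetries. For $\A=\langle z_1^3\partial_{z_1}-z_2\partial_{z_2},\ z_2^3\partial_{z_2}\rangle$, consider the vector field that equals $e^{-1/(2z_1^2)}z_2^2\partial_{z_2}$ for $z_1>0$ and vanishes elsewhere. It is flat at the origin, but it defines a non-zero element of $\oo_0$.
\end{remark}

\subsection{Normal crossings}

\begin{corollary}\label{cor:nc}
Let $W\subset M$ be a compact connected hypersurface with normal crossings, and let $\nu$ be the line bundle of the divisor $W$. Let $W_1,\dots,W_m$ be the components of its normalization, with normal bundles $\nu_i$. The spaces of isotopy classes of algebroids of total type and of split type along $W$ are homeomorphic, respectively, to
\[
\Hom_\nu(\pi_1(W),G_{k,1})/G^0_{k,1}\qquad\text{and}\qquad\prod_{i=1}^m\Hom_{\nu_i}(\pi_1(W_i),G_{k,1})/G^0_{k,1}.
\]
\end{corollary}
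\begin{proof}
Two normal crossing charts centred at $x$ differ by an element of $G_x$, after permuting the coordinates and changing their signs. The algebroids of one type are therefore exactly the forms of any one of them. They are of finite type and $\Sigma$ is empty, so Theorem \ref{thm:homeo} applies.

Choose a metric on $\nu$. In unit frames, the section defining $W$ gives local equations $f$ which are unique up to sign. They define an algebroid $\A$ of total type. By Lemma \ref{lem:models}, $\Out(\A)|_W$ is the local system with fibre $G^0_{k,1}$ on which a loop $\gamma$ acts by conjugation with $w_1(\nu)(\gamma)\in\{\pm1\}\subset G_{k,1}$. Multiplication by $w_1(\nu)$ identifies crossed homomorphisms with elements of $\Hom_\nu(\pi_1(W),G_{k,1})$, and coboundaries act by conjugation.

For split type, choose a Riemannian metric on $M$ and let $z_i$ be the signed distances to the local branches. They are unique up to sign and order, so they define an algebroid. By Lemma \ref{lem:models}, its sheaf $\Out$ is the direct image of the analogous local system on $\bigsqcup W_i$. Direct image under the finite map $\bigsqcup W_i\to W$ preserves $H^1$, which gives the second formula.
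\end{proof}

\begin{remark}\label{rem:recover}
Let $W$ be smooth. In Lemma \ref{lem:moser} we can choose $Y$ to vanish along $W$, so the isotopy classes do not change if isotopies are required to fix $W$ pointwise, as they are in \cite{BPW25}. Families of forms are continuous for the Whitney topology used there. The holonomy is also continuous for that topology, being the monodromy of a flat connection. By Corollary \ref{cor:nc}, the two topologies induce the same one on $\M(\A)$, and we recover the homeomorphism with \eqref{eq:BPW}.
\end{remark}

\appendix

\section{Contracting spheres of diffeomorphisms}\label{app:contract}

\begin{proposition}\label{prop:contract}
Let $j\geq1$ and let $\phi:I^j\to G_x$ be a family which is the identity on $\partial I^j$ and satisfies $D\phi_p(x)=\id$ for all $p$. Then $\phi$ is null-homotopic in $G_x$ relative to $\partial I^j$.
\end{proposition}

Neither rescaling nor linear interpolation preserves the leaves in general. We therefore deform $\phi$ using only products of its own values.

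\begin{proof}
Write $p=(s,t)\in I^{j-1}\times I$ and suppress $s$ from the notation. For $0\leq\lambda\leq\frac12$, define
\[
\Psi_\lambda(\phi)_t=\phi_{\lambda+(1-\lambda)t}\circ\phi_\lambda^{-1}\circ\phi_{\lambda t}.
\]
This is a homotopy, relative to $\partial I^j$, from $\phi$ to $R\phi:=\Psi_{1/2}(\phi)$. We will show that the iterates $R^m\phi$ converge geometrically to the identity in every $C^r$-norm.

\emph{Set-up.} Take coordinates centred at $x$ and a bump function $\chi$ equal to $1$ on the unit ball. Put
\[
u_0(p,y)=\chi(y)\big(\varepsilon^{-1}\phi_p(\varepsilon y)-y\big).
\]
Let $|\cdot|_r$ be the supremum on $I^j\times\RR^n$ of all partial derivatives of order at most $r$, in both $p$ and $y$. Then $|u_0|_r=O(\varepsilon)$ for each $r$. The maps $\id+u_0$ are diffeomorphisms of $\RR^n$, and on the unit ball they agree with $\phi$ in the rescaled coordinates. Define $u_m$ by $\id+u_m=R^m(\id+u_0)$.

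\emph{Estimates for one step.} We use the interpolation inequalities, and the estimate $|\bar u|_r\leq C_r|u|_r$ for the inverse $\id+\bar u$ of $\id+u$ \cite[Section II.2]{Ham82}. The latter holds when $|u|_1$ is below a threshold that does not depend on $r$. For $|v|_1\leq1$ we have
\begin{equation}\label{eq:compose}
|u\circ(\id+v)|_r\leq|u|_r+C_r\big(|u|_r|v|_1+|u|_1|v|_r\big).
\end{equation}
Indeed, a derivative $\partial^\alpha$ of order $r$ of the composition is $(\partial^\alpha u)\circ(\id+v)$ plus terms $D^{i_0}u\,D^{i_1}v\cdots D^{i_q}v$, where $q\geq1$, all $i_l\geq1$, and $\sum(i_l-1)=r-1$. These terms are bounded by interpolating between the orders $1$ and $r$.

Write $R(\id+u)=\id+u'$. Applying \eqref{eq:compose} to $\bar u=-u\circ(\id+\bar u)$, and then to the product of three factors, gives
\begin{equation}\label{eq:high}
|u'|_r\leq(3+C_r|u|_1)\,|u|_r .
\end{equation}
For small $|u|_3$, the mean value theorem gives
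\[
u'(t)=u\big(\tfrac{1+t}2\big)-u\big(\tfrac12\big)+u\big(\tfrac t2\big)+w(t),\qquad|w|_2\leq C|u|_3^2 .
\]
Set $N(u)=\sup|\partial_t^2u|$. Since $u$ vanishes at $t=0$ and $t=1$, we obtain
\begin{equation}\label{eq:low}
|u|_0\leq N(u),\qquad N(u')\leq\tfrac12N(u)+C|u|_3^2 .
\end{equation}

\emph{Convergence.} Let $\eta=|u_0|_{30}$. We claim that, if $\varepsilon$ is small enough, then for all $m$
\[
N(u_m)\leq\eta\,(2/3)^m,\qquad|u_m|_{30}\leq\eta\,4^m .
\]
This holds for $m=0$. Suppose that it holds for $m$. Since $(2/3)^{9/10}4^{1/10}<4/5$, interpolation gives
\[
|u_m|_3\leq C|u_m|_0^{9/10}|u_m|_{30}^{1/10}\leq C\eta\,(4/5)^m .
\]
As $(4/5)^2<2/3$, the case $m+1$ follows from \eqref{eq:high} and \eqref{eq:low} when $\eta$ is below a bound independent of $m$. This proves the claim.

In particular $\sum|u_m|_1$ is finite, so \eqref{eq:high} gives $|u_m|_r\leq C_r3^m$ for every $r$. Interpolating between the orders $0$ and $10r$, we find that $|u_m|_r\leq C_r(4/5)^m$. The same bound holds for $\Psi_\lambda(\id+u_m)-\id$, including its derivatives in $\lambda$.

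\emph{The homotopy.} Run the homotopy $\Psi_\lambda(\id+u_m)$ during the time interval $[1-\frac1{m+1},1-\frac1{m+2}]$, using a fixed smooth step function. Each derivative in the new time variable costs only a polynomial factor in $m$. The concatenation therefore extends smoothly by the identity at time $1$. All maps involved fix the origin, and are the identity for $p\in\partial I^j$.

Finally, suppose that $\id+u_m$ keeps each point of some ball around $0$ in its leaf. Then $\Psi_\lambda(\id+u_m)$ does the same on a ball whose radius is smaller by $C|u_m|_0$. The total loss is at most $3C\eta$. For small $\eta$, the whole homotopy thus preserves the leaves on the ball of radius $\frac12$.
\end{proof}

\section{Some sheaf theory}\label{app:gluing}

We recall two facts about the dimension of separable metric spaces \cite[Section 1.5]{Eng78}. The empty set has dimension $-1$.
\begin{itemize}
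\item \emph{Sum theorem.} A countable union of $F_\sigma$-subsets of dimension at most $d$ has dimension at most $d$.
\item \emph{Separation theorem.} If $Z\subset K$ has finite dimension $d\geq0$, then every point of $K$ has arbitrarily small open neighbourhoods whose boundary meets $Z$ in a set of dimension less than $d$.
\end{itemize}

Let $\Q$ be a sheaf of sets on the open subsets of the manifolds $M\times\RR^j$, $j\geq0$, with functorial pullbacks along smooth maps over $M$. Sections on closed sets can be glued along locally finite closed covers. We say that a closed set $K\subset M$ has $(F_j)$ if every section on $K\times\partial I^j$ extends to $K\times I^j$.

\begin{lemma}\label{lem:gluing}
Let $\Sigma\subset M$ be any subset. Suppose that the points of $\Sigma$ have $(F_j)$ for $j\leq2$, and that the other points have $(F_j)$ for all $j$. Let $K\subset M$ be closed. If $K\cap\Sigma$ is empty, then $K$ has $(F_j)$ for all $j$. Otherwise, it has $(F_j)$ for $j\leq2-\dim(K\cap\Sigma)$.
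\end{lemma}
\begin{proof}
Let $s$ be a section on $K\times\partial I^j$. We first explain how to merge two extensions $s'$ and $s''$, defined over closed sets $K',K''\subset K$, when $C=K'\cap K''$ has $(F_{j+1})$. Define a section on $C\times\partial(I^j\times I)$ by using $s'$ on the bottom face, $s''$ on the top face, and $s$ on the sides. Extend it to a section $h$ on $C\times I^j\times I$. Then $h$ is defined, with the same boundary values, over an open neighbourhood $U$ of $C$. Choose $\chi:M\to I$ equal to $0$ near $K'\setminus U$ and to $1$ near $K''\setminus U$. Over $U$, take the pullback of $h$ along $(y,p)\mapsto(y,p,\chi(y))$, and elsewhere keep $s'$ and $s''$. This extends $s$ over $K'\cup K''$, and it differs from $s'$ only over $U$.

We prove the first assertion by induction on $\dim Z$ with $Z=K$, and then the second by induction on $\dim Z$ with $Z=K\cap\Sigma$. The case of empty $Z$ is trivial in the first induction, and is the first assertion in the second.

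By hypothesis, $s$ extends over a neighbourhood of each point. By the separation theorem, $K$ has a locally finite cover by relatively compact open subsets $U_1,U_2,\dots$ such that $s$ extends over each $\overline{U_i}$ and $\dim(Z\cap\partial U_i)<\dim Z$. The compact sets $K_i=\overline{U_i}\setminus\bigcup_{l<i}U_l$ cover $K$, and
\[
C_i:=K_i\cap(K_1\cup\dots\cup K_{i-1})\subset\partial U_1\cup\dots\cup\partial U_{i-1}.
\]
By the sum theorem, $\dim(Z\cap C_i)<\dim Z$. Hence $C_i$ has $(F_{j+1})$ by the induction hypothesis, and we can merge the extensions over the sets $K_i$ one after another. If the neighbourhoods $U$ are chosen to form a locally finite family, this process stabilizes near each point and yields an extension over $K$.
\end{proof}

\end{document}
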